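# The Approximation Threshold for the Span of Subcubic Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a weakly leveled planar drawing, the vertices lie on horizontal lines and every edge is horizontal or strictly $y$-monotone. The span of the drawing is the largest difference in level between the ends of an edge. Bekos et al. proved that, for each fixed $s$, it is NP-complete to decide whether span $s$ can be achieved. We determine how well the minimum span can be approximated for planar graphs of maximum degree three. For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs of span $1$ from those of span more than $n^{1/3-\varepsilon}$. Conversely, a drawing whose span is within a factor $O(n^{1/3}\log^2 n)$ of the optimum can be computed in polynomial time. Hence $1/3$ is the optimal exponent unless P = NP.

## 1 Introduction

Layered drawings are easiest to read when their edges cross few layers. In the framework of Sugiyama et al. [19], every crossed layer costs a dummy vertex. For planar graphs, small span also yields straight-line drawings with small edge-length ratio [10].

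Heath and Rosenberg [16] proved that it is NP-complete to recognize the graphs with a planar drawing in which every edge joins consecutive levels. Bekos et al. [3] extended this to every fixed span $s\ge1$, with or without horizontal edges. Their reduction separates span $s$ from span $s+1$, and it uses vertices whose degree grows with $s$. Angelini et al. [2] recently proved NP-completeness for the directed version. Minimizing the number of levels, in contrast, is fixed-parameter tractable [11]. These results allow the best approximation ratio for the span to be anywhere between $2$ and the trivial bound $n$.

**Our contributions.** We find this ratio, up to a factor $n^{\varepsilon}$, for subcubic graphs.

- In Section 3, we strengthen the NP-completeness theorem of [3]. It is NP-hard to distinguish span $1$ from span more than $n^{1/3-\varepsilon}$, even for maximum degree three (Theorem 3). In particular, the problem is NP-hard on subcubic graphs for every fixed $s$.
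- In Section 4, we give a matching $O(n^{1/3}\log^2n)$-approximation algorithm for subcubic graphs (Theorem 14). Both theorems hold whether or not horizontal edges are allowed.
- As a byproduct, subcubic $k$-outerplanar graphs have leveled planar drawings of height $O(k\log n)$ (Corollary 15). Without a degree bound, some 2-outerplanar graphs need linear span [3]. The corollary also implies that the height of a subcubic graph is $O(\log n)$-approximable, so the hardness in Theorem 3 is specific to the span.

**Remarks.** Our reduction uses many parallel paths to force a subgraph between two vertices. This idea appears in Frati's lower bounds [12] and in [3]. The nested triangles with a common vertex come from Biedl [5], and paths with forbidden pairs from Gabow et al. [13]. In the algorithm, Lemma 8 uses Horton's family of cycles [17], and Lemma 9 is in the spirit of the coarse Menger theorem for two paths [1, 14]. Section 4.3 resembles the divide-and-conquer approach of Har-Peled et al. [15] to homotopic height. That parameter is only a lower bound on drawing height [6], and keeping the edges monotone needs further arguments.

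## 2 Preliminaries

Graphs are simple, planar and connected unless stated otherwise. A *weakly leveled planar drawing* is a planar drawing in which the vertices have integer $y$-coordinates and every edge is a horizontal segment or a strictly $y$-monotone curve. It is *leveled* if no edge is horizontal. The *height* of a part of a drawing is the difference between its largest and smallest $y$-coordinate. The *span* of an edge is its height, and the span of a drawing is the largest span of an edge. We write $\operatorname{span}(G)$ for the least $s\ge1$ such that $G$ has a weakly leveled planar drawing of span at most $s$.

A *numbering* of a graph with two *poles* is an integer function $f$ on the vertices with three properties:

- adjacent vertices get different values;
- every vertex except the first pole has a neighbor of smaller value;
- every vertex except the second pole has a neighbor of larger value.

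Its *range* is $\max f-\min f$. Negating $f$ exchanges the poles. We use two classical facts about adjacent poles. A 2-connected $n$-vertex graph has a numbering of range $n-1$ [18]. Every numbering $f$ of a planar graph is realized by a leveled planar drawing with $y(v)=f(v)$; see [9] and [8, Chapter 4].

**Lemma 1.** *Suppose that a graph has a leveled planar drawing in which all spans are multiples of $4$. Replace each edge by a path whose length is even and at least the span of that edge. The resulting graph has a leveled planar drawing of span $1$.*

*Proof.* Subdivide each edge wherever it crosses a level. If a path is still $2j$ edges too short, choose an edge $uv$ on it whose ends are both subdivision vertices. Replace $uv$ by a nearby zigzag of $2j+1$ edges between the same two levels. No other edge at $u$ or $v$ runs between these levels, so no crossing arises. ∎

The *radial distance* $\rho(u,v)$ in a plane graph is the least number of steps from $u$ to $v$, where a step joins two vertices of a common face. An embedding is *$(r,D)$-shallow* if every vertex inside a cycle with at most $r$ edges is within radial distance $D$ of that cycle.

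**Observation 2.** *The embedding of a weakly leveled planar drawing of span at most $s$ is $(2r,sr)$-shallow for every $r$.*

*Proof.* A cycle with at most $2r$ edges has height at most $sr$. Every vertex inside it shares a face with a strictly higher vertex that lies inside or on the cycle. Thus at most $sr$ steps lead to the cycle. ∎

## 3 Inapproximability

In this section we prove the following theorem.

**Theorem 3.** *For every $\varepsilon>0$, it is NP-hard to distinguish the $n$-vertex subcubic planar graphs $G$ that have a leveled planar drawing of span $1$ from those with $\operatorname{span}(G)>n^{1/3-\varepsilon}$.*

We reduce from Planar Monotone Rectilinear 3-SAT, which is NP-hard [4]. An instance is a CNF formula $\varphi$ with at most three literals per clause, together with a crossing-free layout. The variables are horizontal segments on the $x$-axis. Each clause is a horizontal segment, which lies above the axis and has only positive literals, or lies below it and has only negative ones. Vertical *legs* join the clauses to their variables. By duplicating legs, we give each clause exactly three.

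### 3.1 Free Paths

In a graph with red and blue edges, a path is *free* if no red edge has both ends on it. In particular, all its edges are blue.

**Lemma 4.** *One can construct in polynomial time a red-blue triangulation $M$ with two faces $opp'$ and $oqq'$ that share only $o$, such that all edges at $o,p',q'$ are red, and $M$ has a free $p$–$q$ path if and only if $\varphi$ is satisfiable.*

*Proof.* A *switch* is a blue 4-cycle. Two opposite vertices are its entry and exit, and the other two are its *sides*.

A *clause gadget* has three switches in series. The $i$-th leads from $c_{i-1}$ to $c_i$ and has sides $z_i$ and $u_i$. The gadget also has a blue path $c_1yc_3$ and red edges $u_1y$ and $u_2u_3$. These are drawn on the side of the $u_i$, leaving the *terminals* $z_1,z_2,z_3$ exposed. A free $c_0$–$c_3$ path that uses $y$ must use $z_1$, and one that avoids $y$ must use $z_2$ or $z_3$. For each $i$, some free $c_0$–$c_3$ path has $z_i$ as its only terminal.

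Draw a curve along all horizontal lines that contain segments of the layout, from top to bottom and in alternating directions, turning outside the layout. Call its ends $p$ and $q$. Replace each clause by a clause gadget whose terminals face its legs. Replace each variable, and each crossing of the curve with a leg, by a switch with an upper and a lower side. The remaining pieces of the curve become blue edges, which join the gadgets in series. The pieces of the legs become red edges between the terminals and sides that they meet.

Given a free $p$–$q$ path, set a variable to true if the path uses the lower side of its switch. The path uses a terminal of each clause. On that terminal's leg, it must pass every switch on the side facing away from the clause. This includes the variable's switch, so the literal is true.

Conversely, given a satisfying assignment, select the leg of one true literal in each clause and use only its terminal. Pass the switches on selected legs on the side facing away from the clause, and those on the other legs on the side facing the clause. Pass the variables according to the assignment. This path is free.

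Finally, add $o,p',q'$ in the outer face so that $opp'$ and $oqq'$ are faces. Triangulate every other face by inserting a ring of new vertices and a center. Color all added edges red. Each of them has a new end, so the free $p$–$q$ paths do not change. ∎

### 3.2 Amplifying the Gap

Let $m$ be the number of edges of $M$. Fix an integer $k\ge4$ and put
$$R=(2m)^k,\qquad W=R^k .$$
We may assume that $m$ is sufficiently large in terms of $k$.

The *frame* $B$ is a triangulation made of $R$ copies of $M$, every second one mirrored. Consecutive copies are glued alternately along $oqq'$ and along $opp'$, identifying corresponding vertices. Thus $B$ has nested triangles $\Delta_0,\dots,\Delta_R$ that pairwise share only $o$, and the $i$-th copy lies between $\Delta_{i-1}$ and $\Delta_i$. The outer face is $\Delta_R$. The poles are $o$ and the copy of $p$ or $q$ on $\Delta_R$.

**Lemma 5.** *If $\varphi$ is satisfiable, then for every integer $w\ge2$ the frame has a numbering of range at most $mw+2Rm$ in which the ends of every edge differ by at least $2$, and the ends of every red edge differ by at least $w$.*

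*Proof.* A shortest free $p$–$q$ path $P$ in $M$ is induced. Hence every face, and every edge not on $P$, has a vertex outside $P$. Since $P$ does not separate the plane, one can move between any two faces by crossing edges not on $P$. It follows that $M-V(P)$ is connected, and so $M/P$ is 2-connected. Take a numbering $g$ of $M/P$ with $g(o)=0$ and with its maximum $a\le m$ at the contracted vertex.

Give every copy of a vertex $v\notin P$ the value $w\,g(v)$. The copies of $P$ form an induced blue path $v_0,\dots,v_\ell$ in $B$ with $\ell\le Rm$. Its first vertex is adjacent to $o$, and its last vertex is the second pole. Give $v_i$ the value $wa+2i$. This is a numbering in which the ends of each edge of the path differ by $2$, and the ends of any other edge differ by at least $w$. ∎

We now define simple 2-connected plane graphs $G_0,\dots,G_k$, each with two nonadjacent poles on its outer face.

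The graph $G_0$ consists of $W$ disjoint nested 4-cycles $a_ib_ic_id_i$ and the edges $a_ia_{i+1}$ and $c_ic_{i+1}$. Its poles are $a_W$ and $c_W$, on the outermost cycle.

To obtain $G_j$, replace each edge $uv$ of $B$ by $2WR^j$ parallel paths of length two. If $uv$ is red, also insert a copy of $G_{j-1}$, with poles $u$ and $v$, between the two middle paths. The poles of $G_j$ are those of $B$.

**Lemma 6.** *The graph $G_k$ has at most $6WR^{k+2}$ edges. If $\varphi$ is satisfiable, it has a numbering of range at most $2WR$.*

*Proof.* The edge counts satisfy $e_0\le6W$ and $e_j\le Rm(4WR^j+e_{j-1})$. By induction, $e_j\le6WR^{j+1}(2m)^j$.

We construct a numbering of $G_j$ of range at most $h_j=2W(2m)^j$. For $G_0$, give $a_i,b_i,c_i,d_i$ the values $W-i,\,W,\,W+i,\,W$. For $j\ge1$, take the numbering $f$ of Lemma 5 with $w=h_{j-1}$. Its range is at most $mh_{j-1}+2Rm\le h_j$. For an edge $uv$ of $B$ with $f(u)<f(v)$, give the middle vertices of its paths the value $f(u)+1$. If $uv$ is red, shift the numbering of its copy of $G_{j-1}$, negated if necessary, so that it starts at $f(u)$, and raise its upper pole to $f(v)$. ∎

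A *model* of a plane graph is a weakly leveled planar drawing of a graph obtained from it by replacing each vertex $v$ with a tree $\tau_v$ and each edge with a path. We require that each tree has height at most $W/4$, and that contracting the trees gives the prescribed embedding and outer face, up to reflection.

**Lemma 7.** *If $\varphi$ is unsatisfiable, every model of $G_j$ has height at least $H_j=W(R^j+1)/2$.*

*Proof.* For $j=0$, the $W$ disjoint nested cycles force height at least $2(W-1)\ge W$. Let $j\ge1$, and suppose that some model has height less than $H_j\le WR^j$.

For an edge $uv$ of $B$, let $I_{uv}$ be the smallest interval that contains the $y$-coordinates of $\tau_u\cup\tau_v$. Pair up the parallel paths of $uv$ from the middle outward. This gives nested cycles $C_1,\dots,C_{WR^j}$ in the model, which meet only in $\tau_u\cup\tau_v$.

If the highest point of $C_i$ lies above $I_{uv}$, then it lies strictly inside $C_{i+1}$, so $C_{i+1}$ reaches at least one level higher. Thus, if $C_1$ rose above $I_{uv}$, the model would have height at least $WR^j$. The same holds below $I_{uv}$. Therefore $C_1$ and its interior stay within $I_{uv}$. If $uv$ is red, induction gives $|I_{uv}|\ge H_{j-1}$. Keeping one middle path for each edge, we obtain a model of $B$ in which every edge $uv$ stays within $I_{uv}$.

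Let $y^+(v)$ be the largest $y$-coordinate in $\tau_v$. Every vertex $v$ not on $\Delta_R$ has a neighbor with larger $y^+$. Indeed, the points just above the top of $\tau_v$ lie in the closure of a bounded face at $v$, and that face rises no higher than the trees of its three vertices.

Let $v_0$ be the copy of $p'$ on $\Delta_0$. The edge $ov_0$ is red, so $|I_{ov_0}|>W/4$. After reflecting the drawing if necessary, we have $y^+(v_0)>y^+(o)$. Hence there is a path from $v_0$ to $\Delta_R$ along which $y^+$ strictly increases, and this path avoids $o$.

For each $i\ge1$, take the subpath that ends at the first visit to $\Delta_i$ and starts at the last preceding visit to $\Delta_{i-1}$. It lies in one copy of $M$ and joins $\{p,p'\}$ to $\{q,q'\}$. By Lemma 4 it is not free, so it contains both ends of a red edge. Therefore $y^+$ increases by at least $H_{j-1}-W/4$ along it. These $R$ subpaths are edge-disjoint, so the height is at least $R(H_{j-1}-W/4)\ge H_j$, a contradiction. ∎

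### 3.3 Reducing the Degree

*Proof of Theorem 3.* Place two copies of $G_k$ side by side, identify corresponding poles, and join the two poles by an edge. Insert into every face a vertex adjacent to its whole boundary. The result is a triangulation $G^*$ with at most $39WR^{k+2}$ edges.

Replace each vertex of $G^*$ by a plane tree of logarithmic diameter, so that the resulting plane graph $G^\circ$ is cubic. These diameters are less than $R$. Finally, replace each tree edge by a path of length $4R$, and every other edge by a path of length $20WR^2$. The resulting graph $G$ is subcubic and has
$$n\le 3\cdot39WR^{k+2}\cdot20WR^2\le R^{3k+5}$$
vertices. For fixed $k$, the construction takes polynomial time.

**Suppose that $\varphi$ is satisfiable.** Use the numbering of Lemma 6 on both copies, double it, and give each face vertex one more than the smallest value on its face. This is a numbering $f$ of $G^*$ of range at most $4WR$. Direct every edge toward its larger value.

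Next we direct the tree edges of $G^\circ$. For a vertex $v$ that is not a pole, root its tree at a node with an incoming edge of $G^*$. Direct a tree edge away from the root if the subtree beyond it has an outgoing edge of $G^*$, and toward the root otherwise. Every node then has an incoming and an outgoing edge. Root the trees of the two poles at the ends of the edge joining them. Direct the tree of the lower pole away from its root, and that of the upper pole toward its root.

Give a node $x$ in the tree of $v$ the value $Rf(v)$ plus the length of the longest directed path in that tree ending at $x$. This is a numbering of $G^\circ$ with adjacent poles and range at most $5WR^2$. The ends of a tree edge differ by less than $R$. Multiply all values by $4$, realize the numbering by a drawing, and apply Lemma 1. We obtain a leveled planar drawing of $G$ of span $1$.

**Suppose that $\varphi$ is unsatisfiable.** Consider a weakly leveled planar drawing of $G$ of span at most $R^{k-3}$. Each subdivided tree has height at most $4R^2R^{k-3}\le W/4$. Contracting the trees gives a drawing of $G^*$, whose embedding is unique up to reflection and the choice of the outer face [20]. The outer face lies in an inner face of at most one copy of $G_k$. Hence the drawing contains a model of the other copy, and its height exceeds $WR^k/2$ by Lemma 7.

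On the other hand, the outer face corresponds to a triangle of $G^*$. A highest and a lowest vertex are therefore joined by a path with at most $60WR^2+12R^2\le72WR^2$ edges. So the height is at most $72WR^{k-1}<WR^k/2$, a contradiction.

Thus $\operatorname{span}(G)>R^{k-3}\ge n^{(k-3)/(3k+5)}$. For large $k$, the exponent exceeds $1/3-\varepsilon$. ∎

## 4 An Approximation Algorithm

Let $G$ be a subcubic planar graph with $n\ge2$ vertices, and put
$$\eta=\lceil n^{1/3}\rceil,\qquad \sigma=4\eta,\qquad r=16\eta .$$
We first find a shallow embedding. We then cut it into strips of small depth, cutting each edge at most once, and draw each strip on few levels.

### 4.1 Choosing an Embedding

**Lemma 8.** *Let $D_0\ge r$. If $G$ has a $(2r,D_0)$-shallow embedding $\mathcal E$, then an $(r,5D_0)$-shallow embedding can be computed in polynomial time.*

*Proof.* Guess an edge on the outer face of $\mathcal E$, subdivide it, and attach a leaf $o$ to the new vertex. From now on the outer face is the face at $o$, and we must control the cycles with at most $r+1$ edges.

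**Few cycles suffice.** Fix a breadth-first tree at every vertex. Let $\mathcal C$ consist of their fundamental cycles with at most $r+1$ edges. A cycle $C$ with at most $r+1$ edges is the sum modulo 2 of the fundamental cycles of its non-tree edges, in the tree rooted at one of its vertices. These cycles belong to $\mathcal C$ and meet $C$, and each vertex inside $C$ lies inside or on one of them. It therefore suffices to achieve the bound $3D_0+1$ for the cycles in $\mathcal C$.

**Contracting pockets.** A *pocket* is a vertex set $A\not\ni o$ such that $G[A]$ and $G-A$ are connected and are joined by at most two edges. It is *light* if the graph obtained by contracting $G-A$ to one vertex is $(D_0+1)$-outerplanar. This can be tested, and an embedding found, in polynomial time [7]. In that embedding, all radial distances are at most $2D_0+1$. A pocket that lies inside a cycle of $\mathcal C$ in $\mathcal E$ is light.

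While the current graph has a pocket with at least two vertices whose preimage in $G$ is light, contract it. Call the final multigraph $\bar G$. Each contracted vertex has degree at most two.

Any embedding of $\bar G$ lifts to $G$ by inserting the embeddings of the light pockets. Represent a pocket by the inner end of an edge leaving it. This vertex lies on all faces at the contracted vertex, so lifting does not increase radial distances between representatives. Every vertex of a pocket is within radial distance $2D_0+1$ of its representative. A cycle contained in a contracted pocket thus satisfies the required bound. Every other $C\in\mathcal C$ maps to a cycle $\bar C$ of $\bar G$.

**Choosing sides.** Call a component $J$ of $\bar G-V(\bar C)$ *rigid* if each of its degree-3 vertices has three edge-disjoint paths to $\bar C$. These paths are then disjoint except at their start, so they determine the rotation at that vertex once the side of $J$ is chosen. A face that meets $J$ and anything outside $J$ also meets $\bar C$. Hence the radial distances from a rigid component to $\bar C$ are the same in all embeddings. Call $J$ *admissible* if it is rigid, avoids $o$, and these distances are at most $D_0$.

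In the embedding induced by $\mathcal E$, every component inside $\bar C$ is admissible. Only rigidity needs proof. If it failed, Menger's theorem would give a subset of $J$ that contains a degree-3 vertex and has at most two outgoing edges. Take the component of that vertex in this subset, and add everything it separates from $\bar C$. This is a pocket with at least two vertices whose preimage lies inside $C$. It is light, so it would have been contracted.

We now seek an embedding of $\bar G$ in which, for every $\bar C$, all non-admissible components lie on the same side as $o$. Encode the rotation at each degree-3 vertex by a bit. The side of a component is determined by the bit at any one of its attachments to $\bar C$. Our requirements are therefore linear equations over $\mathbb F_2$.

The planar rotation systems of a subcubic graph form a computable affine subspace. Indeed, the two sides of an edge cut of size at most two can be embedded independently, and a part that cannot be decomposed further has only two mirror embeddings [20]. The combined system has a solution, given by $\mathcal E$, and Gaussian elimination finds one. In its lift, each vertex inside a cycle of $\mathcal C$ is within radial distance $(2D_0+1)+D_0$ of that cycle. ∎

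### 4.2 Cutting into Strips

A *strip* is a subcubic graph, not necessarily connected, drawn without crossings in a rectangle. An edge may end on the top or bottom side instead of at a vertex, but not twice on the same side. Such an edge is a top or bottom *stub*. A *top face* touches the top side, a *bottom face* touches the bottom side, and a *boundary face* is either. The distance between two faces is the least number of edges crossed by a curve between them. A strip has *depth* at most $\delta$ if every face is within distance $\delta$ of a top face and within distance $\delta$ of a bottom face.

In this subsection, $G$ has an $(r,D)$-shallow embedding, where $D\ge r$ is an integer. Attach two paths of length $\sigma$ to an outer vertex, and call their free ends $b$ and $t$. Draw the resulting graph $G^+$ in a disk with only $b$ and $t$ on the boundary, which they divide into a left and a right arc. Let $n^+=n+2\sigma$. We write $d$ for graph distance and $\rho$ for radial distance in $G^+$.

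View each face as a round disk with its corners on the boundary. A *link* is a straight chord between corners of two distinct vertices. Two links cross only if their corners alternate, so replacing disjoint arcs by links creates no crossing.

A *lower set* is a connected graph made of links that contains $b$. An *upper set* is defined likewise with $t$. A pair $(L,U)$ of a lower and an upper set is *$\lambda$-separated* if no link of $L$ crosses a link of $U$ and $d(L,U)\ge\lambda$. A *chain* is a sequence of such pairs with
$$\{b\}=L_0\subseteq\dots\subseteq L_K,\qquad U_0\supseteq\dots\supseteq U_K=\{t\}.$$
There are polynomially many links, and all constructions below take polynomial time.

**Lemma 9.** *There is a chain of $\sigma$-separated pairs with $1\le K\le1+n^+/(rD)$ such that, for $1\le c\le K$, every vertex is within radial distance $6D$ of $L_{c-1}\cup U_c$.*

*Proof.* Choose a maximal set of vertices, called *sites*, whose radial distances from each other and from $b$ and $t$ exceed $4D$.

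Let $x$ be a site and let $D<j\le2D$. Consider the faces incident to a vertex at radial distance less than $j$ from $x$. The boundary of their union contains a cycle around $x$, all of whose vertices are at radial distance exactly $j$. By shallowness, this cycle has more than $r$ vertices. The balls of radius $2D$ around the sites are disjoint, so there are at most $n^+/(rD)$ sites.

Start with two copies of the pair $(\{b\},\{t\})$. For each site $x$ in turn, we ensure that some pair has both of its sets within radial distance $2D$ of $x$. We insert at most one pair per site and never shrink a set. This proves the lemma, since each site is then within radial distance $2D$ of $L_{c-1}\cup U_c$ for every $c$.

Let $X$ be the set of vertices within radial distance $D$ of $x$. Every cycle of $G^+-X$ around $x$ has more than $r=4\sigma$ edges. A lower or upper set $S$ *reaches* $x$ if $\rho(x,S)\le D+\sigma$. It *traps* $x$ if it does not reach $x$, but $(G^+-X)\cup S$ contains a simple closed curve around $x$ with fewer than $2\sigma$ edges of $G^+$. Such a curve must contain a vertex of $S$. Trapping can be tested by a minimum-cut computation. The sets $\{b\}$ and $\{t\}$ neither reach nor trap $x$.

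For a $\sigma$-separated pair $(L,U)$, a simple closed curve in $G^+\cup L\cup U$ that meets both sets has at least $2\sigma$ edges. Hence a trapping curve of either set avoids the other set, which therefore lies outside it.

Let $c\ge1$ be the least index such that $L_c$ reaches or traps $x$, and let $c=K$ if there is none.

**Case 1: $U_c$ reaches or traps $x$.** Then $c<K$, so $L_c$ also reaches or traps $x$.

They cannot both trap $x$. Otherwise, consider the region containing $x$ in the union of the two trapping curves. Its boundary avoids both $L_c$ and $U_c$. It thus contains a cycle of $G^+-X$ around $x$ with fewer than $4\sigma$ edges, which is impossible.

If one set reaches $x$ and the other traps it, then a shortest path of links from $x$ to the first set meets the trapping curve. The second set is therefore within radial distance $D+2\sigma\le2D$ of $x$. So in Case 1 both sets are close enough to $x$, and no insertion is needed.

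**Case 2: $U_c$ neither reaches nor traps $x$.** The same holds for $L_{c-1}$. Put $L=L_{c-1}$ and $U=U_c$.

Form a network whose nodes are the regions into which $(G^+-X)\cup L\cup U$ divides the disk. Each edge of $G^+-X$ connects the regions on its two sides with capacity $1$. Links cannot be crossed. The source is the region containing $x$. The regions along the left and right arcs are each joined to the sink with capacity $\sigma$.

Every cut has capacity at least $2\sigma$:

- If both of these regions are on the source side, the two sink connections are cut.
- If exactly one is, one sink connection is cut, and the cut edges contain a path from $L$ to $U$. This path has at least $\sigma$ edges.
- If neither is, the cut edges together with $L\cup U$ contain a simple closed curve around $x$. It has at least $2\sigma$ edges, either because it meets both sets or because neither set traps $x$.

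An integral maximum flow gives $2\sigma$ curves starting at $x$, of which $\sigma$ end on each arc. They avoid $L\cup U$ and together cross each edge of $G^+-X$ at most once. By exchanging their tails at crossings, we make them simple and disjoint except at $x$. They divide the disk into sectors. The set $L$ lies in the sector of $b$, and $U$ lies in the sector of $t$. Any path in $G^+-X$ between these two sectors has at least $\sigma$ edges.

Take an arc from $b$ to $x$ within the sector of $b$. Whenever it crosses an edge of $G^+-X$, slide the crossing along that edge to an end in the same sector. Stop at the first vertex within radial distance $D+\sigma$ of $x$. Up to there, the arc uses only faces with no vertex in $X$. It therefore yields a path $P$ of links that ends at radial distance exactly $D+\sigma$. Construct $P'$ in the same way from $t$.

All vertices of $L\cup P$ and $U\cup P'$ are at distance at least $\sigma$ from $X$. Hence $(L\cup P,\,U\cup P')$ is $\sigma$-separated. Insert this pair between positions $c-1$ and $c$. Add $P$ to all later lower sets and $P'$ to all earlier upper sets. The later upper sets are contained in $U$ and the earlier lower sets are contained in $L$, so all pairs remain $\sigma$-separated. ∎

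The paths added above may be long. We next replace the chain by one that changes only a little at each step.

**Lemma 10.** *There is a chain $(P_0,Q_0),\dots,(P_N,Q_N)$ of $2\eta$-separated pairs with $N<2\eta$ such that:*

1. *for each $i$, every vertex is within radial distance $7D$ of $P_i\cup Q_i$;*
2. *for $i\ge1$, each vertex of $P_i$ is joined to $P_{i-1}$ by at most $D$ links of $P_i$, and each vertex of $Q_{i-1}$ is joined to $Q_i$ by at most $D$ links of $Q_{i-1}$.*

*Proof.* Take the chain of Lemma 9. Let $V_c$ be the set of vertices within distance $\eta$ of $L_c$, and let $\Omega_c$ be a thin neighborhood of $L_c\cup G^+[V_c]$. Let $\hat L_c$ consist of $V_c$ and all links whose corners can be joined within $\Omega_c$ by an arc through their face. This is a lower set containing $L_c$, and it grows with $c$. Define $\hat U_c$ symmetrically. The two neighborhoods are disjoint, so $(\hat L_c,\hat U_c)$ is $2\eta$-separated.

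We construct lower sets $L_c^*\subseteq\hat L_c$, starting with $L_0^*=\{b\}$. Run a breadth-first search from $L^*_{c-1}$ in $\hat L_c$, with layers $Y_1,Y_2,\dots$. Let $Y_j$ be the first layer with fewer than $\eta$ vertices. Obtain $L_c^*$ by adding $Y_1,\dots,Y_j$ and their search-tree links, in steps of at most $D$ layers each. Over all $c$, there are at most $n^+/\eta$ added layers with at least $\eta$ vertices. The total number of steps is therefore at most $K+n^+/(\eta D)$.

We claim that each vertex $z$ of $L_c$ is within radial distance $D$ of $L_c^*$. We may assume that $z$ lies beyond $Y_j$ in the search. If a cycle of $G^+[Y_j]$ encloses $z$, the claim follows from shallowness.

Suppose that no such cycle exists, and follow $L_c$ from $b$ to $z$. Any component of $G^+[Y_j]$ met on the way has fewer than $\eta$ vertices, so all edges incident to it lie in $G^+[V_c]$. Both $b$ and $z$ lie in its outer face. We can thus detour around it within $\Omega_c$. The detour crosses only edges whose other end is outside $Y_j$, and we slide each crossing to that end. This gives a walk from $b$ to $z$ in $\hat L_c$ that avoids $Y_j$, a contradiction. The claim follows.

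Construct the sets $U_c^*\subseteq\hat U_c$ symmetrically, from $c=K$ down to $c=0$. To pass from $(L^*_{c-1},U^*_{c-1})$ to $(L^*_c,U^*_c)$, first shrink the upper set step by step, and then grow the lower set step by step.

Each pair obtained is contained in $(\hat L_{c-1},\hat U_{c-1})$ or in $(\hat L_c,\hat U_c)$, so it is $2\eta$-separated. It contains $(L^*_{c-1},U^*_c)$, which gives property 1. Property 2 holds by construction. Since $D\ge r=16\eta$, $n^+\le\eta^3+8\eta$ and $\eta\ge2$,
$$N\le2+\frac{2n^+}{rD}+\frac{2n^+}{\eta D}\le2+\frac{\eta+8/\eta}{7}<2\eta .\qquad ∎$$

**Lemma 11.** *The plane graph $G$ can be cut along disjoint curves into a stack of strips of depth $O(D)$, so that every edge is cut at most once.*

*Proof.* Let $T$ be the plane graph formed by $G^+$ and all links, with a vertex at every crossing. Give each edge of $T$ length $1/2$ for each of its ends that is a vertex of $G^+$. Then edges of $G^+$ and whole links have length $1$. Regard the sets $P_i$ and $Q_i$ of Lemma 10 as vertex sets of $T$.

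We define sets $A_0\subseteq\dots\subseteq A_N$. Let $A'_0=\{b\}$. For $i\ge1$, let $A'_i$ consist of $A_{i-1}$, its neighbors in $G^+$, and $P_i$. For $v\notin A_i'$, let $\alpha(v)$ be its distance to $A_i'$ in $T$, and let $\beta(v)$ be its distance to $Q_i$ in $T-A_i'$, possibly infinite. Put
$$A_i=A_i'\cup\{v\notin A_i':\ \alpha(v)+2\eta<\beta(v)\}.$$

By induction, $A_i$ avoids $Q_i$, and each vertex $v$ of $G^+$ in $A_i$ satisfies $d(v,Q_i)\ge2\eta-i>0$. Indeed, $A_i'$ has these properties by the induction hypothesis and the separation of $(P_i,Q_i)$. A vertex with $d(v,Q_i)<2\eta-i$ then has $\beta(v)<2\eta$, so it is not added.

Along a shortest path to $A_i'$, the value $\beta-\alpha$ does not decrease. Hence such a path from a vertex of $A_i$ stays in $A_i$. Along a shortest path to $Q_i$ in $T-A_i'$, the value $\beta-\alpha$ does not increase. Hence such a path from a vertex outside $A_i$ stays outside $A_i$. In particular, both $A_i$ and its complement are connected. Property 1 gives $\min\{\alpha(v),\beta(v)\}\le7D$ for every vertex $v\notin A_i'$ of $G^+$, so its path has length at most $7D+2\eta$ in either case.

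By planar duality, a simple curve $\gamma_i$ from the left arc to the right arc crosses exactly the edges of $T$ that leave $A_i$. The sets $A_i$ are nested, so these curves can be drawn disjointly. Since $A_i$ contains all neighbors of $A_{i-1}$ in $G^+$, every edge of $G$ is crossed at most once in total. Delete the two auxiliary paths and the links. The curves now cut $G$ into strips.

Consider a vertex of $G$ in $A_i\setminus A_{i-1}$, where $1\le i\le N$.

- It has a path of length $O(D)$ within $A_i$ to $A'_i$. One more edge, or property 2, extends this path to $A_{i-1}$.
- It has a path of length $O(D)$ outside $A_{i-1}$ to $Q_{i-1}$. Property 2 extends this path to $Q_i$, which is outside $A_i$.

Stop these paths when they leave the strip, and push them off $G$. They become curves to the bottom and top sides that cross $O(D)$ edges. Every face of a nonempty strip is incident to a vertex, so the depth is $O(D)$.

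In the lowest strip, every vertex has such a curve to the bottom. This strip has no bottom stubs, so its bottom face is also a top face. The highest strip is symmetric. ∎

### 4.3 Drawing a Strip

A *drawing* of a strip places its vertices on levels and draws all edges strictly $y$-monotone, without crossings. The stubs must reach the top and bottom sides in their given order. We construct drawings with two operations.

A *split* cuts the strip along an arc from top to bottom within one face. The two pieces are then drawn side by side.

A vertex $v$ on a bottom face can be *pulled down* if it has at most one bottom stub. Take that stub or, if there is none, an arc from $v$ through a bottom face to the bottom side. Reroute the bottom side along it so that it passes just above $v$. Then $v$ disappears, and its remaining edges become consecutive bottom stubs. A drawing of the new strip extends to the old one by placing $v$ on a new lowest level. *Pulling up* is symmetric.

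It thus suffices to remove all vertices with few pulls along each branch of the recursion. We use the following facts and their symmetric versions.

**(a)** Pulling $v$ down turns all faces at $v$ into bottom faces. If a face is divided, both parts are bottom faces. So the distance from a point to the nearest bottom face, or to the nearest boundary face, does not increase. Its distance to the nearest top face increases by at most $3$, by a detour around $v$. A split increases none of these distances.

**(b)** If $v$ has two bottom stubs, then all faces at $v$ are bottom faces, because $v$ has degree at most three. Hence, if an edge separates a bottom face from a face $g$ that is not one, an end of this edge can be pulled down, which makes $g$ a bottom face. So a point at distance $j$ from a bottom face can be brought into a bottom face by at most $j$ pulls.

**(c)** A strip with $\nu$ vertices can be finished with $\nu$ pulls. Indeed, split off the edges that run from top to bottom. In each piece with a vertex, the leftmost face is a top face and a bottom face, and it is incident to a vertex. That vertex cannot have two stubs on each side, so it can be pulled.

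**Lemma 12.** *Suppose that a strip has at most $n$ vertices and $w$ stubs, and that every face is within distance $\delta\ge1$ of a boundary face. Then it can be drawn in polynomial time on $O(w+\delta\log n)$ levels.*

*Proof.* Let $H$ be the strip and $\nu$ its number of vertices. We describe a round that uses $O(w+\delta)$ pulls along each branch and leaves pieces with at most $\nu/2+O(\delta)$ vertices and $w/2+O(\delta)$ stubs. By (a), the hypothesis on $\delta$ persists. After $\lceil\log_2n\rceil$ rounds, the pieces have $O(\delta)$ vertices and (c) applies. Summing over the rounds gives the bound.

**Separating.** Take a shortest-path forest $F$ in the dual, rooted at the boundary faces. The edges of $H$ that are neither stubs nor crossed by $F$ form a spanning forest $S$. Choose a set $Z$ of at most $20$ vertices such that each component of $S-Z$ has at most $\nu/2$ vertices and carries at most $w/18$ stubs. Let $X$ consist of $Z$ and the ends of all edges crossed by the paths of $F$ from the faces at $Z$ to their roots. Then $|X|=O(\delta)$.

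Each component of $H-X$ lies in a component of $S-Z$. To see this, let $e$ be an edge of $H-X$ crossed by $F$, and consider the faces whose paths to the roots cross $e$. The boundary of their union contains a cycle through $e$ whose other edges belong to $S$. This cycle avoids $Z$, since otherwise the ends of $e$ would be in $X$.

Pull vertices of $X$, up or down, for as long as possible. A remaining vertex of $X$ on a boundary face then has two stubs on one side. Follow each of the chosen paths of $F$ inward from its root. By (a) and (b), each face on the path has become a boundary face or has been divided into boundary faces. Thus every remaining vertex of $X$ has two stubs, and so it has at most one other edge.

Consequently, each component $A$ of the current strip consists of at most one component of $H-X$ and some vertices of $X$. It has at most $\nu/2+O(\delta)$ vertices and $w_A\le w/18+O(\delta)$ stubs.

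**Isolating the components.** Give each component its own color. From now on, split off and discard every edge that runs from top to bottom. Move every component without stubs to a piece of its own.

First, while a piece has at least two bottom stubs, take the leftmost one, $e$. The face on its left is a top face. By (b), after at most one pull of the end of $e$, we can split immediately to the right of $e$. Each processed stub creates at most two new stubs, of its own color. At the end, every piece has at most one bottom stub.

We now maintain the property that all bottom stubs of a piece have the same color. In a piece with several colors, let $e$ be the leftmost top stub.

- Suppose that there are no bottom stubs, or that they have the color of $e$. Use at most one pull of the end of $e$, and split immediately to the right of $e$. The left piece has only one color, and the right piece retains the property.
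- Otherwise, the component of $e$ has no bottom stubs. Split it off together with the components nested between its stubs. Both pieces retain the property.

Again, each processed stub creates at most two new stubs of its own color. In the end, every piece has a single color $A$ and at most $9w_A\le w/2+O(\delta)$ stubs. The round has used $O(w+\delta)$ pulls along each branch. ∎

**Lemma 13.** *A strip with at most $n$ vertices, $O(n)$ stubs and depth at most $\delta$, where $\delta\ge1$, can be drawn in polynomial time on $O(\delta\log^2n)$ levels.*

*Proof.* While a piece has at least two top stubs, choose a point on its top side that divides them as evenly as possible. Bring this point into a bottom face by at most $\delta$ downward pulls, and split there. After $O(\delta\log n)$ pulls along each branch, every piece has at most one top stub. By (a), every face is now within distance $O(\delta\log n)$ of a top face.

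Halve the bottom stubs in the same way, using upward pulls. This takes $O(\delta\log^2n)$ pulls along each branch, and each pull creates at most three top stubs. So every piece now has $O(\delta\log^2n)$ stubs. Each face is still within distance $\delta$ of a boundary face, and Lemma 12 applies. ∎

We can now combine the three steps.

**Theorem 14.** *Given an $n$-vertex subcubic planar graph $G$, one can compute in polynomial time a leveled planar drawing of $G$ with span $O(\operatorname{span}(G)\cdot n^{1/3}\log^2n)$.*

*Proof.* Run the following procedure for $s=1,\dots,n$ and return the best drawing found. Consider the run with $s=\operatorname{span}(G)$. By Observation 2 and Lemma 8, we find an $(r,D)$-shallow embedding with $D=5sr$. Cut it into strips by Lemma 11, and draw each strip on $O(D\log^2n)$ levels by Lemma 13.

Stack these drawings. The orders of the stubs agree on common sides, so the stubs join to form strictly $y$-monotone edges without crossings. Every edge meets at most two strips. Its span is therefore $O(D\log^2n)=O(s\,n^{1/3}\log^2n)$. ∎

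**Corollary 15.** *Every $n$-vertex subcubic $k$-outerplanar graph has a leveled planar drawing of height $O(k\log n)$. The minimum height of a weakly leveled planar drawing of a subcubic graph can be approximated within $O(\log n)$ in polynomial time.*

*Proof.* Regard the graph as a strip without stubs. Every face is within distance $O(k)$ of the outer face, so Lemma 12 gives the first statement. For the second, a drawing of height $h$ is $(h+1)$-outerplanar, and an embedding that minimizes $k$ can be computed in polynomial time [7]. ∎

## 5 Conclusions and Open Problems

For subcubic planar graphs, the minimum span can be approximated within $O(n^{1/3}\log^2n)$, but not within $n^{1/3-\varepsilon}$ unless P = NP. The lower bound holds even when the optimum is $1$. Two questions remain.

- What is the optimal exponent for each fixed maximum degree $\Delta\ge4$? Theorem 3 shows that it is at least $1/3$. The cutting argument of Section 4.2 works for any bounded degree, but Lemma 8 and Section 4.3 rely on degree three.
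- Can the factor $\log^2n$ be removed from Theorem 14? More ambitiously, is there a polynomial-time $o(n^{1/3})$-approximation?
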